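\documentclass{iopart}

\begin{document}
\title{Worst-case thermal noise due to a coil-holder of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest thermal noise that a conductor of unknown shape can apply to a suspended mirror through its actuator magnets.
Noise of this kind limited CLIO (Cryogenic Laser Interferometer Observatory) until its aluminum coil-holder was replaced.
For any connected region allowed to the conductor, any finite conductivity and any limit on the amount of metal, we obtain the exact supremum of the noise at each frequency, including the skin effect.
It is a one-parameter minimum of a real response function.
The main step is to prove that the power-conservation bound is approached by a single closed wire, so that it cannot be improved within the eddy-current model.
The limit is evaluated explicitly for a spherical clearance and applied to the coil-holders of CLIO.
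\end{abstract}

\section{Introduction}
CLIO is an underground interferometer built as a prototype of a cryogenic gravitational wave detector.
Agatsuma \etal~\cite{Agatsuma2009} brought it to a thermal-noise-limited sensitivity at room temperature, mainly by removing the noise of eddy currents in an aluminum coil-holder.
They identified this noise with the formula of Cagnoli \etal~\cite{Cagnoli1998,Frasca1999}, which assumes a cylindrical conductor and a frequency-independent damping.
The real holder was not cylindrical, and the skin depth of its aluminum is only 8.4 mm at 100 Hz, even before cooling.

The noise of a \emph{given} conductor can now be calculated.
There are formulas for simple shapes~\cite{Varpula1984,Lee2008},
a numerical method for thin conductors~\cite{Iivanainen2021},
and a finite-element method for general shapes, recently validated by experiment~\cite{Clayton2026}.
Such a calculation covers one design only.
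At finite frequency the noise is not monotonic in the thickness or the conductivity~\cite{Henkel2005}, so a solid block does not bound the structures that fit inside it.

Bounds over \emph{all} structures in a region have been derived in optics from the conservation of real and reactive power~\cite{Gustafsson2020,Molesky2020,Kuang2020}.
They optimize over currents that no structure need support.
Their distance from the true optimum has been studied with optimized designs and special cases~\cite{Chao2022}, and local conservation laws have been added to tighten them~\cite{KuangMiller2020}.
The upper-bound half of our result is an eddy-current form of this method.
The new part is its attainability, for every region, magnet, conductivity and frequency.
To our knowledge this has not been shown before.

We first state the limit, and then derive it by constructing the noisiest conductor.
Finally, we apply it to CLIO.
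No measurement or simulation is reported.

\section{Limit of the thermal noise}

\subsection{Configuration of magnets and conductor}
Magnets of fixed magnetization move with the mirror along $z$.
If $\mathbf{A}_0$ is their vector potential, a unit velocity induces the electric field $\mathbf{b}=\partial_z\mathbf{A}_0$.
The conductor is confined to a connected open region $\Omega$, on which $\mathbf{b}$ is square integrable.
We call a conductor \emph{allowed} if it is nonmagnetic and its conductivity $\sigma(\mathbf{x})$ has compact support in $\Omega$, with
\begin{equation}
0\le\sigma\le\sigma_0 ,\qquad \int\sigma\,d^3x\le\sigma_0V .
\end{equation}
Holes, slits, windings and separate parts are all included.
The number $V$ limits the volume of metal, and $V=\infty$ means no limit.

We use the standard eddy-current model: a local Ohm law, no displacement current, and a uniform temperature $T$.
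Write $\langle\mathbf{j},\mathbf{w}\rangle=\int\mathbf{j}\cdot\mathbf{w}\,d^3x$, let $\|\cdot\|$ be the $L^2$ norm, and define
\begin{equation}
\fl R_\sigma(\mathbf{j},\mathbf{w})=\int\frac{\mathbf{j}\cdot\mathbf{w}}{\sigma}\,d^3x ,\qquad
L(\mathbf{j},\mathbf{w})=\frac{\mu_0}{4\pi}\int\!\!\int\frac{\mathbf{j}(\mathbf{x})\cdot\mathbf{w}(\mathbf{y})}{|\mathbf{x}-\mathbf{y}|}\,d^3x\,d^3y .
\end{equation}
We abbreviate $R_\sigma[\mathbf{j}]=R_\sigma(\mathbf{j},\bar\mathbf{j})$ and $L[\mathbf{j}]=L(\mathbf{j},\bar\mathbf{j})$.
Both are positive for $\mathbf{j}\ne0$.
A current of the conductor is a field that is divergence-free in all of space, vanishes where $\sigma=0$, and has finite $R_\sigma$.
At angular frequency $\omega>0$, a unit velocity induces the unique current $\mathbf{j}_\sigma$ for which
\begin{equation}
R_\sigma(\mathbf{j}_\sigma,\mathbf{w})+i\omega L(\mathbf{j}_\sigma,\mathbf{w})=\langle\mathbf{b},\mathbf{w}\rangle \label{eq:eddy}
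\end{equation}
holds for all currents $\mathbf{w}$ of the conductor.

The drag per unit velocity is $Y=\langle\mathbf{b},\mathbf{j}_\sigma\rangle$, and the damping is $\gamma=\mathrm{Re}\,Y$.
Taking $\mathbf{w}=\bar\mathbf{j}_\sigma$ gives the power balance
\begin{equation}
\bar Y=R_\sigma[\mathbf{j}_\sigma]+i\omega L[\mathbf{j}_\sigma] . \label{eq:power}
\end{equation}
By the fluctuation-dissipation theorem~\cite{Callen1951}, the one-sided force spectrum is $4k_BT\gamma$.
Well above resonance, a mirror of mass $m$ has the displacement spectrum
\begin{equation}
G=\frac{4k_BT\,\gamma(\omega)}{m^2\omega^4} . \label{eq:G}
\end{equation}
We therefore seek $\Gamma(\omega)$, the supremum of $\gamma(\omega)$ over all allowed conductors.

\subsection{Exact limit}
Let $\mathcal{J}$ be the space of real, divergence-free, square-integrable fields with compact support in $\Omega$.
We exclude the trivial case in which $\langle\mathbf{b},\mathbf{j}\rangle$ vanishes on all of $\mathcal{J}$.
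The least resistance with which the available metal can carry $\mathbf{j}$ is
\begin{equation}
R_V[\mathbf{j}]=\inf\left\{\int\frac{|\mathbf{j}|^2}{\sigma_0\theta}\,d^3x\ :\ 0\le\theta(\mathbf{x})\le1,\ \int\theta\,d^3x\le V\right\} .
\end{equation}
For $V=\infty$ this is $\|\mathbf{j}\|^2/\sigma_0$.
It is convex for every $V$, because $|\mathbf{j}|^2/\theta$ is jointly convex in $\mathbf{j}$ and $\theta$.
On fields supported in a fixed compact set, $R_V^{1/2}$ is thus a norm equivalent to $\|\cdot\|$, as is seen by taking $\theta$ constant on that set.
For real $s\ge0$, put
\begin{equation}
g(s)=\sup_{0\ne\mathbf{j}\in\mathcal{J}}\frac{\langle\mathbf{b},\mathbf{j}\rangle^2}{R_V[\mathbf{j}]+sL[\mathbf{j}]} . \label{eq:g}
\end{equation}
For $V=\infty$, $g(s)$ is simply the response $Y$ of the completely filled region, with $i\omega$ replaced by $s$.

\medskip\noindent\textbf{Result 1.}
\emph{At every frequency,
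\begin{equation}
\Gamma(\omega)=\inf_{s\ge0}\ \frac{1+\sqrt{1+s^2/\omega^2}}{2}\ g(s) . \label{eq:main}
\end{equation}
The supremum is unchanged if the conductor is required to be a single closed wire of conductivity $\sigma_0$.}
\medskip

This follows from a description of all possible responses, including their reactive part.
Define
\begin{equation}
\mathcal{Z}=\left\{R+i\omega L[\mathbf{j}]\ :\ \mathbf{j}\in\mathcal{J},\ \langle\mathbf{b},\mathbf{j}\rangle=1,\ R\ge R_V[\mathbf{j}]\right\} .
\end{equation}

\medskip\noindent\textbf{Result 2.}
\emph{(a) Every allowed conductor with $Y\ne0$ has $1/Y\in\mathcal{Z}$.
(b) Every point of $\mathcal{Z}$ is a limit of values $1/Y$ of allowed conductors, each of which is a single closed wire of conductivity $\sigma_0$.}
\medskip

Equation~(\ref{eq:main}) has three immediate consequences.
First, each value of $s$ gives a valid ceiling.
The end points are the elementary bounds $\Gamma\le g(0)$ and $\Gamma\le k_\infty/2\omega$, where $k_\infty=\lim_{s\to\infty}sg(s)$ is the stiffness of a perfect conductor filling $\Omega$ when $V=\infty$.
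Second, $\omega\Gamma(\omega)$ is nondecreasing.
Third, $g$ is nonincreasing and $sg(s)$ is nondecreasing, so that
\begin{equation}
\frac12\,g(\omega)\le\Gamma(\omega)\le\frac{1+\sqrt2}{2}\,g(\omega) .
\end{equation}
For $V=\infty$, one real linear calculation on the filled region therefore fixes the worst case to within a constant factor.

\section{Derivation of the limit}

\subsection{Reduction to one real current}
We begin with Result 2(a).
Write $\mathbf{j}_\sigma/Y=\mathbf{j}_1+i\mathbf{j}_2$ with real fields.
Then $\langle\mathbf{b},\mathbf{j}_1\rangle=1$ and $\langle\mathbf{b},\mathbf{j}_2\rangle=0$, and Eq.~(\ref{eq:power}) gives
\begin{equation}
1/Y=R_\sigma[\mathbf{j}_1]+R_\sigma[\mathbf{j}_2]+i\omega\left(L[\mathbf{j}_1]+L[\mathbf{j}_2]\right) .
\end{equation}
Since $R_V\le R_\sigma$, the case $\mathbf{j}_2=0$ is complete.

Otherwise we use a rank-one reduction of the type in~\cite{Sturm2003}.
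The quadratic equation $L[\mathbf{j}_1+t\mathbf{j}_2]=L[\mathbf{j}_1]+L[\mathbf{j}_2]$ has roots $t_+>0>t_-$ with $t_+t_-=-1$.
Under the weights $|t_\mp|/(t_+-t_-)$, the roots $t_\pm$ have mean 0 and mean square 1.
The weighted mean of $R_\sigma[\mathbf{j}_1+t_\pm\mathbf{j}_2]$ is therefore $\mathrm{Re}(1/Y)$.
One of the two fields $\mathbf{j}=\mathbf{j}_1+t_\pm\mathbf{j}_2$ then has $R_V[\mathbf{j}]\le\mathrm{Re}(1/Y)$.
It also has $\langle\mathbf{b},\mathbf{j}\rangle=1$ and $\omega L[\mathbf{j}]=\mathrm{Im}(1/Y)$, which proves (a).

We next deduce Result 1 from Result 2.
Consider the convex set
\begin{equation}
\fl \mathcal{C}=\left\{(R,X)\ :\ R\ge R_V[\mathbf{j}],\ X\ge\omega L[\mathbf{j}]\ \mbox{for some}\ \mathbf{j}\in\mathcal{J}\ \mbox{with}\ \langle\mathbf{b},\mathbf{j}\rangle=1\right\} .
\end{equation}
The function $R/(R^2+X^2)$ decreases with $X$.
By Result 2, its supremum over $\mathcal{C}$ is $\Gamma$, both for all conductors and for single wires.
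With $t=s/\omega$, Eq.~(\ref{eq:g}) reads
\begin{equation}
\inf_{\mathcal{C}}\,(R+tX)=1/g(s) .
\end{equation}
The largest eigenvalue of the quadratic form $R(R+tX)$ is $W(t)=(1+\sqrt{1+t^2})/2$.
Hence $R/(R^2+X^2)\le W(t)/(R+tX)\le W(t)g(s)$ on $\mathcal{C}$.
This is the upper bound.

Conversely, the points with $R/(R^2+X^2)>\Gamma$ form an open disk with center $(\rho,0)$ and radius $\rho=1/2\Gamma$.
It is disjoint from $\mathcal{C}$, so a line separates the two:
\begin{equation}
R\cos\beta+X\sin\beta\ge\rho\,(1+\cos\beta)\quad\mbox{on }\mathcal{C} .
\end{equation}
Here $0\le\beta\le\pi/2$, because $R$ and $X$ can be increased freely in $\mathcal{C}$.
If $\beta<\pi/2$, the choice $t=\tan\beta$ gives $1/g(s)\ge2\rho W(t)$, that is, $W(t)g(s)\le\Gamma$.
If $\beta=\pi/2$, then $W(t)g(s)\le W(t)/(t\rho)$, which tends to $\Gamma$ as $t\to\infty$.
This proves Eq.~(\ref{eq:main}).

\subsection{Winding of a single wire}
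It remains to prove Result 2(b).
The idea is that of a stranded winding, in which series connection forces a prescribed current pattern~\cite{Gyselinck2005}.
Approximations of divergence-free fields by closed curves are known~\cite{Enciso2016,Cicalese2024}, and we borrow the device of closing straight segments near the faces of a mesh.
Here the wire must also have the right Joule loss, so it may have to fill almost all the space where the current flows.
We must also show that all its other current modes disappear from the response.

\emph{Step 1: a piecewise-constant current.}
Fix $\mathbf{j}$ and $R$ as in the definition of $\mathcal{Z}$.
Since only a limit is claimed, we may assume $R>R_V[\mathbf{j}]$, and we may change $\mathbf{j}$ slightly in $L^2$ while keeping its support in a fixed compact subset of $\Omega$.
By mollification we take $\mathbf{j}$ smooth.

Choose a fine cubic grid and use its spacing as the unit of length.
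The planes on which $x_i$ or $x_i-x_k$ is an integer cut each cube into six tetrahedra.
The four fluxes of $\mathbf{j}$ out of a tetrahedron $K$ sum to zero, so a unique constant vector $\mathbf{v}_K$ has the same fluxes.
The resulting field $\mathbf{u}$, the Raviart--Thomas interpolant, is divergence-free and tends uniformly to $\mathbf{j}$ as the grid is refined.
Because $\Omega$ is connected, a fine enough grid has a connected finite union $P\subset\Omega$ of closed tetrahedra outside which $\mathbf{u}=0$.

Continuity of the normal components is a homogeneous linear system for the $\mathbf{v}_K$ with integer coefficients.
A small perturbation thus makes all $\mathbf{v}_K$ rational, and rescaling $\mathbf{u}$ makes them integer vectors.
We still have $\langle\mathbf{b},\mathbf{u}\rangle\ne0$ and $R_V[\mathbf{u}]<R\langle\mathbf{b},\mathbf{u}\rangle^2$.

Take a function $\theta$ that witnesses this strict inequality, and average it over each $K$.
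By Jensen's inequality this does not raise the resistance.
Multiplying by a suitable constant less than one, we obtain numbers $0<\theta_K<1$, for the $K$ with $\mathbf{v}_K\ne0$, such that
\begin{equation}
\sum_K\theta_K|K|<V ,\qquad
R_*:=\sum_K\frac{|\mathbf{v}_K|^2|K|}{\sigma_0\theta_K}=R\,\langle\mathbf{b},\mathbf{u}\rangle^2 .
\end{equation}
It now suffices to construct allowed wires $D_n$ whose responses satisfy
\begin{equation}
Y_n\longrightarrow\frac{\langle\mathbf{b},\mathbf{u}\rangle^2}{R_*+i\omega L[\mathbf{u}]} . \label{eq:target}
\end{equation}
From here on, $\mathbf{u}$ and the $\theta_K$ are fixed, and no constant depends on $n$.

\emph{Step 2: straight strands.}
Divide the grid into closed cubic cells of side $h=1/n$.
Let $S$ be the union of the faces of the tetrahedra in $P$, and call a cell a \emph{junction} if it meets $S$.
There are $O(n^2)$ junctions, and they lie in $\Omega$ for large $n$.
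Since $S$ is connected, any two junctions are linked by a chain of junctions sharing faces.
Every other cell is either disjoint from $P$ or interior to one tetrahedron.
We call the latter kind \emph{core} cells.

For $\mathbf{v}=\mathbf{v}_K\ne0$, consider the planes on which $(\mathbf{v}\times\mathbf{e}_i)\cdot\mathbf{x}/h$ is an integer, for each $i$ with $\mathbf{v}\times\mathbf{e}_i\ne0$.
They are parallel to $\mathbf{v}$ and contain all cell edges.
They cut space periodically into convex prisms of width $O(h)$ and of finitely many shapes.
The flux of $\mathbf{v}$ along each prism is a rational multiple of $h^2$.
The flux of $\mathbf{u}$ through any cell face is an integer multiple of $h^2/2$, since the face consists of two triangles, each contained in one tetrahedron.
We can therefore choose an integer $\nu$, independent of $n$, such that all these fluxes are integer multiples of $q=h^2/\nu$.

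Cut each prism, periodically, into convex prisms of flux $q$.
Shrink the cross-section of each about its centroid to the fraction $\theta_K$ of its area.
The shrunken closed prisms are disjoint and avoid all cell edges.
Their connected pieces within the core cells of $K$ are the \emph{strands}, which we orient along $\mathbf{v}_K$.
Each strand ends in two convex polygons, called \emph{terminals}, that lie in the interior of faces of junctions.

\emph{Step 3: connection in series.}
If a face between a junction and a core cell carries flux $\ell q$, it has $|\ell|$ terminals, oriented with the flux.
On a face between two junctions with flux $\ell q$, mark $|\ell|$ small squares oriented with the flux, and two more squares oriented oppositely to each other.
These squares are disjoint, are placed by a fixed rule, and also count as terminals.
The remaining faces of junctions carry no flux.

Form a directed multigraph whose vertices are the junctions and whose edges are the strands and the marked squares.
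The extra squares make it connected.
Since $\mathrm{div}\,\mathbf{u}=0$, each vertex has equal numbers of incoming and outgoing edges.
The graph therefore has an Euler circuit.

At each junction, the circuit pairs the incoming terminals with the outgoing ones.
Join each pair by a polyhedral tube that meets the boundary of the cell only in those two terminals.
In three dimensions the tubes can be taken disjoint.
Up to translation and scaling by $h$, only finitely many patterns of terminals and pairings occur, so we fix the tubes once for each pattern.

The union $D_n$ of all strands and tubes, given conductivity $\sigma_0$, is a single closed wire.
Its volume tends to $\sum_K\theta_K|K|<V$, so it is allowed for large $n$.

\subsection{Verification of the response}
Define a current $\mathbf{u}_n$ in $D_n$ as follows.
In the strands it is $\mathbf{v}_K/\theta_K$.
In each tube it is the potential flow that enters and leaves with uniform density through the terminals, with total current $q$.
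This field is divergence-free.

There are finitely many tube shapes, so $\int|\mathbf{u}_n|^2=O(h^3)$ in each junction and $O(h)$ in all junctions together.
The strands fill the core of $K$ periodically with fraction $\theta_K$.
Hence $\mathbf{u}_n$ is bounded in $L^2$ and converges weakly to $\mathbf{u}$.

Any current in $D_n$ has the same total flux through every cross-section of the wire.
We claim that if this flux is zero for a current $\mathbf{w}$, then for every smooth field $\mathbf{A}$,
\begin{equation}
|\langle\mathbf{w},\mathbf{A}\rangle|\le C_{\mathbf{A}}\,h^{1/2}\,\|\mathbf{w}\| . \label{eq:null}
\end{equation}

To see this, write a point of a strand as $\mathbf{c}(\tau)+\mathbf{y}$.
Here $\mathbf{c}(\tau)$ runs along the axis with unit tangent $\mathbf{e}$, and $\mathbf{y}\perp\mathbf{e}$ has length $O(h)$.
Let $\chi(\tau)\in[0,1]$ vanish within $2h$ of the ends of the axis and equal 1 beyond $3h$ from them, with $|\chi'|\le1/h$.
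Put
\begin{equation}
\varphi=\mathrm{const}+\int^\tau\chi\,\mathbf{A}(\mathbf{c})\cdot\mathbf{e}\,d\tau'+\chi(\tau)\,\mathbf{A}(\mathbf{c}(\tau))\cdot\mathbf{y} .
\end{equation}
This function is constant on each terminal.
Take $\varphi$ constant in each tube, and choose the constants successively along the circuit.
Then $\varphi$ is Lipschitz along the wire, apart from one constant jump where the circuit closes.
That jump multiplies the total flux, so $\langle\mathbf{w},\nabla\varphi\rangle=0$.

In a strand we have
\begin{equation}
\nabla\varphi=\chi\mathbf{A}(\mathbf{c})+\mathbf{e}\,\left[(\chi\mathbf{A}(\mathbf{c}))'\cdot\mathbf{y}\right] .
\end{equation}
Thus $\mathbf{A}-\nabla\varphi$ is $O(h)$ away from the ends of the strands.
It is $O(1)$ in the rest of the wire, which lies within $O(h)$ of $S$ and has volume $O(h)$.
The Cauchy--Schwarz inequality gives Eq.~(\ref{eq:null}).

Now let $\mathbf{j}_n$ solve Eq.~(\ref{eq:eddy}) in $D_n$, and let its total flux be $I_nq$.
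Equation~(\ref{eq:power}) gives $\|\mathbf{j}_n\|^2/\sigma_0=\mathrm{Re}\,Y_n\le\|\mathbf{b}\|\,\|\mathbf{j}_n\|$, so $\mathbf{j}_n$ is bounded in $L^2$.
Applying Eq.~(\ref{eq:null}) to $\mathbf{j}_n-I_n\mathbf{u}_n$, we get
\begin{equation}
\langle\mathbf{j}_n,\mathbf{A}\rangle-I_n\langle\mathbf{u}_n,\mathbf{A}\rangle=O(h^{1/2})\,(1+|I_n|) .
\end{equation}
A choice of $\mathbf{A}$ with $\langle\mathbf{u},\mathbf{A}\rangle\ne0$ shows that $I_n$ is bounded.
Along any subsequence with $I_n\to I$, it follows that $\mathbf{j}_n\to I\mathbf{u}$ weakly, and so $Y_n\to I\langle\mathbf{b},\mathbf{u}\rangle$.

To find $I$, take $\mathbf{w}=\mathbf{u}_n$ in Eq.~(\ref{eq:eddy}).
On $D_n$, the field $\mathbf{u}_n$ differs by $O(h^{1/2})$ in $L^2$ from the fixed field equal to $\mathbf{v}_K/\theta_K$ in each $K$.
Hence $R_\sigma(\mathbf{j}_n,\mathbf{u}_n)\to IR_*$.
The kernel $1/|\mathbf{x}-\mathbf{y}|$ is square integrable on bounded sets, so $L$ is a compact form and $L(\mathbf{j}_n,\mathbf{u}_n)\to IL[\mathbf{u}]$.
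Therefore
\begin{equation}
I\left(R_*+i\omega L[\mathbf{u}]\right)=\langle\mathbf{b},\mathbf{u}\rangle .
\end{equation}
This value of $I$ does not depend on the subsequence.
Equation~(\ref{eq:target}) follows, and both results are proved.

The extremal wire depends on the frequency, so $\Gamma(\omega)$ is the envelope of all spectra.
Its attainability is a statement within the eddy-current model.
In a real winding, the capacitance between turns and the electron mean free path limit how small $h$ can be.

\section{Application to the coil-holder of CLIO}

\subsection{Theoretical estimation}
Let the magnet be a dipole $\mathcal{M}$ along $z$, let $\Omega$ be the exterior of a sphere of radius $a$ around it, and take $V=\infty$.
In spherical coordinates $(r,\vartheta,\phi)$,
\begin{equation}
\mathbf{b}=r^{-3}\,\mathbf{B},\qquad
\mathbf{B}=-\frac{3\mu_0\mathcal{M}}{4\pi}\sin\vartheta\cos\vartheta\ \mathbf{e}_\phi .
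\end{equation}
We solve $\mathbf{j}_s=\sigma_0(\mathbf{b}-s\mathbf{A}_s)$ in $\Omega$, where $\mathbf{A}_s$ is the vector potential of $\mathbf{j}_s$.
Write $\mathbf{b}-s\mathbf{A}_s=f(r)\mathbf{B}$ and $\xi=a\sqrt{\mu_0\sigma_0s}$.
Inside the sphere, $f=r^{-3}-c\,r^2/a^5$.
Outside it, $f$ is proportional to $k_2(\xi r/a)$, where
\begin{equation}
k_1(\xi)=e^{-\xi}\,\frac{1+\xi}{\xi^2},\qquad k_2(\xi)=e^{-\xi}\,\frac{\xi^2+3\xi+3}{\xi^3} .
\end{equation}
Continuity of $f$ and $f'$ gives $c=p/(5+p)$, with $p=\xi k_1(\xi)/k_2(\xi)$.

The field $\mathbf{j}_s$ is azimuthal and decays exponentially, so axisymmetric cutoffs approximate it by elements of $\mathcal{J}$.
It satisfies Eq.~(\ref{eq:eddy}) with $i\omega$ replaced by $s$.
By the Cauchy--Schwarz inequality it maximizes Eq.~(\ref{eq:g}), and $g(s)=\langle\mathbf{b},\mathbf{j}_s\rangle$.
Using $\int_\xi^\infty k_2(t)\,dt/t=k_1(\xi)/\xi$, we find
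\begin{equation}
g(s)=\gamma_0H(\xi),\qquad
\gamma_0=\frac{\sigma_0\mu_0^2\mathcal{M}^2}{10\pi a^3},\qquad
H(\xi)=\frac{15(1+\xi)}{\xi^3+6\xi^2+15\xi+15} .
\end{equation}
With $\Lambda=\mu_0\sigma_0\omega a^2$, Result 1 becomes
\begin{equation}
\Gamma(\omega)=\gamma_0\,\min_{\xi\ge0}\ \frac{1+\sqrt{1+\xi^4/\Lambda^2}}{2}\ H(\xi) . \label{eq:sphere}
\end{equation}

Table~\ref{Table1} compares this with the solid exterior, whose damping is $\gamma_0\,\mathrm{Re}\,H(\sqrt{i\Lambda})$.
It also lists the smaller of the two elementary bounds, $\gamma_0\min(1,7.5/\Lambda)$.
These overestimate the worst case by a factor of 1.9 at $\Lambda=7.5$.
The solid body underestimates it by a factor that grows without limit, since its damping falls as $\Lambda^{-3/2}$ while $\Gamma$ falls as $\Lambda^{-1}$.

\begin{table}
\caption{\label{Table1} Damping in units of $\gamma_0$ for a spherical clearance;
$\xi$ is the approximate minimizer in Eq.~(\ref{eq:sphere}).}
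\begin{indented}
\item[]
\begin{tabular}{@{}lllll}
\br
$\Lambda$ & Solid exterior & Worst case $\Gamma$ & $\xi$ & Elementary bounds \\ \mr
4.1 & 0.61   & 0.70   & 2.25 & 1      \\
7.5 & 0.44   & 0.53   & 3.75 & 1      \\
41  & 0.098  & 0.158  & 17   & 0.183  \\
410 & 0.0051 & 0.0180 & 164  & 0.0183 \\
\br
\end{tabular}
\end{indented}
\end{table}

\subsection{Comparison with the previous estimate}
We take the parameters of the aluminum holder from~\cite{Agatsuma2009}:
$m=1.9$ kg, $\mathcal{M}=0.0165$ J/T, $\sigma_0=3.6\times10^7\ \Omega^{-1}\mathrm{m}^{-1}$, and a bore radius of 12 mm.
As in that work, we treat the $N=4$ magnets as point dipoles with additive damping.
Results 1 and 2 do not need this approximation, but the numbers below do.

All the metal of the holder is outside the sphere $a=12$ mm, and $\Lambda=4.1$ at 100 Hz.
Equations~(\ref{eq:G}) and~(\ref{eq:sphere}) give a ceiling of $\sqrt{G}=4.8\times10^{-18}$ m/$\sqrt{\rm Hz}$ at 300 K.
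This holds for every aluminum structure with that clearance, including any outer frame.
It is only about twice the value of $2.5\times10^{-18}$ m/$\sqrt{\rm Hz}$ estimated in~\cite{Agatsuma2009}.

The earlier estimate used
\begin{equation}
\gamma=2\pi\sigma_0\left(\frac{3\mu_0\mathcal{M}}{4\pi}\right)^2J \label{eq:old}
\end{equation}
for each magnet, with a geometrical factor $J$ between 5600 and 9000 m$^{-3}$ for the square block around the coil.
As an illustration, suppose that cooling to 20 K raises the conductivity by a factor of 100.
Equation~(\ref{eq:old}) then predicts about $5\times10^{-18}$ m/$\sqrt{\rm Hz}$ or more at 100 Hz.
The exact ceiling at $\Lambda=410$ is $2.0\times10^{-18}$ m/$\sqrt{\rm Hz}$, so no holder could produce the extrapolated noise.

The upper value of $J$ can also be lowered.
Equation~(\ref{eq:power}) and the Cauchy--Schwarz inequality give $\gamma\le\int\sigma|\mathbf{b}|^2d^3x$ at every frequency.
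The block lies at $z\ge0$, with bore radius $r_1=12$ mm and half-side $r_2=15$ mm.
In cylindrical coordinates, use $\int_0^\infty z^2(r^2+z^2)^{-5}dz=5\pi/(256\,r^7)$ and integrate over the square with its bore.
The value of $J$ defined by Eq.~(\ref{eq:old}) then obeys
\begin{equation}
J\le\frac{5\pi}{768}\left(\frac{1}{r_1^3}-\frac{5\sqrt2}{3\pi\,r_2^3}\right)<7300\ \mathrm{m}^{-3} ,
\end{equation}
which halves the quoted range for the block.

\subsection{Solution for the clearance}
The suspension thermal noise of structural damping corresponds to $\gamma=m\omega_0^2/(Q\omega)$, where $\omega_0$ and $Q$ are the resonant frequency and the quality factor of the pendulum~\cite{Saulson1990}.
Recall that $\omega\Gamma(\omega)$ is nondecreasing.
Every allowed holder therefore stays at or below this noise, at all frequencies up to $\omega_1$, if and only if
\begin{equation}
N\omega_1\Gamma(\omega_1)\le m\omega_0^2/Q .
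\end{equation}

For CLIO, $\omega_0/2\pi=0.79$ Hz and $Q=10^5$, so the right side is $4.7\times10^{-4}$ N/m.
Take the replacement magnets, $\mathcal{M}=0.0034$ J/T, with room-temperature aluminum and $\omega_1/2\pi=100$ Hz.
For $a=30$ mm, the choice $\xi=11$ in Eq.~(\ref{eq:sphere}) bounds the left side by $4.6\times10^{-4}$ N/m.
A clearance of 30 mm is thus sufficient for an aluminum frame of any shape.
The drive coil lies inside this clearance and has to be treated separately~\cite{Agatsuma2010}.

\section{Summary}
We have determined the worst-case eddy-current thermal noise of a suspended mirror over all conductors with a given region, conductivity and volume.
It is given at every frequency by Eq.~(\ref{eq:main}).
At any one frequency, the response of any conductor can be reproduced arbitrarily closely by a single closed wire, and such wires approach the limit.
The power-conservation bound is therefore exact in the three-dimensional eddy-current model, and no further conservation law can lower it.
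For CLIO, the result gives a noise ceiling that needs no drawing of the holder and includes the skin effect of cooled metal, together with a necessary and sufficient condition on the clearance.

\section*{References}

\begin{thebibliography}{99}
\bibitem{Agatsuma2009} Agatsuma K \etal 2009 Thermal-noise-limited underground interferometer CLIO, arXiv:0911.3090
\bibitem{Cagnoli1998} Cagnoli G, Gammaitoni L, Kovalik J, Marchesoni F and Punturo M 1998 \emph{Rev. Sci. Instrum.} \textbf{69} 2777
\bibitem{Frasca1999} Frasca S, Majorana E, Puppo P, Rapagnani P and Ricci F 1999 \emph{Phys. Lett.} A \textbf{252} 11
\bibitem{Varpula1984} Varpula T and Poutanen T 1984 \emph{J. Appl. Phys.} \textbf{55} 4015
\bibitem{Lee2008} Lee S-K and Romalis M V 2008 \emph{J. Appl. Phys.} \textbf{103} 084904
\bibitem{Iivanainen2021} Iivanainen J \etal 2020 A general method for computing thermal magnetic noise arising from thin conducting objects, arXiv:2007.08963
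\bibitem{Clayton2026} Clayton S M \etal 2026 Magnetic Johnson noise from arbitrarily shaped conductors: experimental validation of the fluctuation-dissipation finite-element method, arXiv:2610.42113
\bibitem{Henkel2005} Henkel C 2005 \emph{Eur. Phys. J.} D \textbf{35} 59
\bibitem{Gustafsson2020} Gustafsson M, Schab K, Jelinek L and Capek M 2019 Upper bounds on absorption and scattering, arXiv:1912.06699
\bibitem{Molesky2020} Molesky S, Chao P, Jin W and Rodriguez A W 2020 Global T operator bounds on electromagnetic scattering, arXiv:2001.11531
\bibitem{Kuang2020} Kuang Z, Zhang L and Miller O D 2020 Maximal single-frequency electromagnetic response, arXiv:2002.00521
\bibitem{Chao2022} Chao P \etal 2021 Physical limits on electromagnetic response, arXiv:2109.05667
\bibitem{KuangMiller2020} Kuang Z and Miller O D 2020 \emph{Phys. Rev. Lett.} \textbf{125} 263607
\bibitem{Callen1951} Callen H B and Welton T A 1951 \emph{Phys. Rev.} \textbf{83} 34
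\bibitem{Sturm2003} Sturm J F and Zhang S 2003 \emph{Math. Oper. Res.} \textbf{28} 246
\bibitem{Gyselinck2005} Gyselinck J and Dular P 2005 \emph{IEEE Trans. Magn.} \textbf{41} 1416
\bibitem{Enciso2016} Enciso A and Peralta-Salas D 2016 A problem of Ulam about magnetic fields generated by knotted wires, arXiv:1602.03142
\bibitem{Cicalese2024} Cicalese M, Heilmann T, Kubin A, Onoue F and Ponsiglione M 2024 A notion of $s$-fractional mass for 1-currents in higher codimension, arXiv:2403.03901 (section 5, following an idea of Fortuna and Garroni)
\bibitem{Saulson1990} Saulson P R 1990 \emph{Phys. Rev.} D \textbf{42} 2437
\bibitem{Agatsuma2010} Agatsuma K \etal 2010 \emph{Phys. Rev. Lett.} \textbf{104} 040602
\end{thebibliography}
\end{document}
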